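\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SSS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Rational function progressions in matrix rings]{Rational function progressions in matrix rings over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count progressions
$$x,\ x+R_1(y),\ \ldots,\ x+R_k(y)$$
in subsets of $M_n(\FF_q)$, where $R_1,\ldots,R_k$ are noncommutative rational functions in any number of variables, linearly independent modulo constants. Once $n$ exceeds a constant depending on the progression, the normalized count is determined, up to an error $q^{-cn}$, by the distribution of the trace on the set. The length and the characteristic are arbitrary. This solves, for matrix rings of large enough size, the problem of counting long rational function progressions, and it gives a noncommutative version of Peluse's theorem on polynomial progressions.
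\end{abstract}

\maketitle

\section{Introduction}

Bourgain and Chang \cite{BC17} counted the progressions $x,x+y,x+y^2$ and $x,x+y,x+y^{-1}$ in subsets of $\FF_p$ with a power-saving error. They asked for extensions to other polynomials, to rational functions, and to longer configurations. Peluse \cite{Pel19} settled the case of any number of linearly independent polynomials, and Hong and Lim \cite{HL24} settled the case of two rational functions. The problem of longer rational function progressions is raised in \cite{HL24,Hon25}. Its difficulty lies in bounding the count by a Gowers norm. For polynomials this is done by repeated differencing, but differencing never simplifies a rational function.

We solve this problem, for every length, in the rings $M_n(\FF_q)$ with $n$ larger than a constant. The questions cited above were asked for fields, and our method does not reach the case $n=1$. Call a progression \emph{nontrivial} if its terms are defined and distinct.

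\begin{theorem}\label{T:rational}
Let $R_1,\ldots,R_k\in\QQ(t)$ be such that $1,R_1,\ldots,R_k$ are linearly independent. There are $c,C>0$ with the following property. If $n$ and the characteristic of $\FF_q$ are at least $C$, and $A\subset M_n(\FF_q)$ contains no nontrivial progression
\begin{equation}\label{E:prog}
x,\ x+R_1(y),\ \ldots,\ x+R_k(y),
\end{equation}
then $|A|\leqslant q^{n^2-cn}$.
\end{theorem}

For instance, one can take $R_i(y)=(y+i)^{-1}$. Either of $n$ and $q$ may be held fixed while the other grows. For polynomials we can allow several noncommuting variables and any characteristic.

\begin{theorem}\label{T:poly}
Let $P_1,\ldots,P_k\in\FF_q\langle t_1,\ldots,t_m\rangle$ be linearly independent noncommutative polynomials of degree at most $d$ with zero constant terms. If $n\geqslant C$ and $A\subset M_n(\FF_q)$ contains no nontrivial progression $x,x+P_1(y),\ldots,x+P_k(y)$ with $y\in M_n(\FF_q)^m$, then $|A|\leqslant q^{n^2-cn}$. Here $c,C>0$ depend only on $k,m,d$.
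\end{theorem}

Both bounds come from a counting theorem for arbitrary noncommutative rational functions, that is, for elements of the free skew field $\D$ generated by $t_1,\ldots,t_m$ over $\FF_q$. A \emph{pencil} of size $s$ is a matrix
$$L=A_0+A_1t_1+\cdots+A_mt_m,\qquad A_j\in M_s(\FF_q).$$
We say that $L$ \emph{represents} $R_1,\ldots,R_k\in\D$ if it is invertible over $\D$ and each $R_i$ is an $\FF_q$-linear combination of entries of $L^{-1}$. Every finite family is represented by some pencil. Write $M=M_n(\FF_q)$, and for $y\in M^m$ put $L(y)=A_0\otimes I+\sum_jA_j\otimes y_j$. Let
$$Y=\{y\in M^m: L(y)\text{ is invertible}\}.$$
For $y\in Y$, the matrix $R_i(y)$ is the corresponding combination of the $n\times n$ blocks of $L(y)^{-1}$. We set $R_0=0$ and
$$\Lambda(f_0,\ldots,f_k)=\EE_{x\in M}\EE_{y\in M^m}1_Y(y)\prod_{i=0}^kf_i(x+R_i(y)).$$
Finally, $\EE(f|\tr)(x)$ denotes the mean of $f$ over the matrices with the same trace as $x$.

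\begin{theorem}[Counting theorem]\label{T:count}
Let $R_1,\ldots,R_k\in\D$ be represented by a pencil of size $s$, and suppose that $1,R_1,\ldots,R_k$ are linearly independent over $\FF_q$. If $n\geqslant Cs^4$, then for all $f_0,\ldots,f_k:M\to\CC$ bounded by $1$,
$$\big|\Lambda(f_0,\ldots,f_k)-\Lambda\big(\EE(f_0|\tr),\ldots,\EE(f_k|\tr)\big)\big|\leqslant q^{-cn/s^4}.$$
The constants $c,C>0$ depend only on $k$.
\end{theorem}

Thus all the correlation between the terms of \eqref{E:prog} is carried by their traces. The trace cannot be left out, as the progression $x,x+y_1y_2,x+y_2y_1$ shows. The independence hypothesis is needed too: if $\sum_{i\geqslant1}\lambda_iR_i$ is constant and $\lambda_0=-\sum_{i\geqslant1}\lambda_i$, then the functions $f_i(x)=\chi(\lambda_ix)$ correlate perfectly for every additive character $\chi$. Lastly, the exponent of the error has the right order in $n$. The $(1,2)$ entry of $y^2$ is a sum of $n-1$ products of independent linear forms, so a nontrivial character of it has mean $q^{1-n}$.

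For functions of one variable we can evaluate the main term.

\begin{theorem}[Counting theorem in one variable]\label{T:one}
Let $R_i=P_i/D$ for $1\leqslant i\leqslant k$, where $P_1,\ldots,P_k,D\in\FF_q[t]$ have degree at most $d$, and let $Y=\{y\in M:\det D(y)\neq0\}$. Suppose that every nontrivial $\FF_q$-linear combination of $R_1,\ldots,R_k$ has a pole in $\mathbb{P}^1(\overline{\FF}_q)$ of order prime to $q$. If $n\geqslant Cd^4$, then for all $f_0,\ldots,f_k:M\to\CC$ bounded by $1$,
$$\Big|\Lambda(f_0,\ldots,f_k)-\frac{|Y|}{|M|}\prod_{i=0}^k\EE f_i\Big|\leqslant q^{-cn/d^4}.$$
The constants $c,C>0$ depend only on $k$.
\end{theorem}

In characteristic greater than $d$, the hypothesis just says that $1,R_1,\ldots,R_k$ are linearly independent.

The main new ingredient is a substitute for differencing. Through almost every point of $Y$ pass many affine subspaces, with directions of square zero, on which all the $R_i$ are affine. On such a subspace \eqref{E:prog} is a linear configuration, and $k$ applications of the Cauchy--Schwarz inequality bound its count by a box norm. The directions of this norm are random enough to be concatenated into a Gowers norm of degree $4^k$, however complicated the $R_i$ are. Degree lowering then finishes the proof.

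\subsection{Known results}
The polynomial Szemer\'edi theorem is due to Bergelson and Leibman \cite{BL96}. In finite fields, power savings for three-term polynomial progressions were obtained in \cite{BC17,Pel18,DLS20}. Peluse \cite{Pel19} treated all lengths in large characteristic, and Bergelson and Best \cite{BB23} extended her theorem to finite commutative rings. For polynomials in one variable and large characteristic, Theorem \ref{T:poly} follows from \cite{Pel19} by passing to a coset of a subfield $\FF_{q^n}\subset M$. That argument does not count progressions in $M$, and it does not distinguish $y_1y_2$ from $y_2y_1$.

For general rational functions, the counting theorem of Hong and Lim \cite{HL24} covers three terms. Hong \cite{Hon25} treats certain longer multidimensional configurations built from a single rational function. We know of no published count for general rational function progressions with four or more terms in a finite field or a matrix ring.

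Several of our tools are borrowed. Degree lowering was introduced by Peluse \cite{Pel19}. We use the version with dual functions due to Peluse and Prendiville \cite{PP19}, with the induction on the number of characters arranged as in \cite[Section 4]{Kuc21}. Concatenation goes back to Tao and Ziegler \cite{TZ16}, and we quote a quantitative lemma of Kuca \cite{Kuc23}. Restricting to directions in which a configuration becomes linear has precedents in Tao's work on progressions in $\mathrm{SL}_2$ \cite{Tao13} and, over the reals, in that of Christ \cite{Chr22}.

\subsection{Notation, terminology, and assumptions}
A function is \emph{$1$-bounded} if its absolute value is at most $1$. Averages are uniform unless another measure is specified. The letters $c,C$ denote positive constants which may change from line to line, and $X\ll X'$ means $|X|\leqslant CX'$. We write $\C$ for complex conjugation.

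Vectors in $\FF_q^n$ are columns and covectors are rows. Thus for a vector $u$ and a covector $\varphi$, the product $\varphi u$ is a scalar and $u\varphi$ is a matrix. We let $G\subset M$ be the subspace of matrices of trace zero.

\section{Basic concepts}

\subsection{Fourier transform}
Fix a nontrivial additive character $\psi$ of $\FF_q$. The characters of $M$ are $\chi_\xi(x)=\psi(\tr\xi x)$ for $\xi\in M$, and we put $\hat f(\xi)=\EE_xf(x)\chi_{-\xi}(x)$. For a subspace $K\subset M$, let $K^\perp$ be the set of $\xi$ with $\tr\xi h=0$ for all $h\in K$. Then $G^\perp$ consists of the scalar matrices. We call $f$ \emph{balanced} if $\EE(f|\tr)=0$, or equivalently if $\hat f$ vanishes on the scalars. In particular, $\chi_\xi$ is balanced exactly when $\xi$ is not scalar.

\subsection{Gowers norms}
Put $\Delta_hf(x)=f(x)\overline{f(x+h)}$, and let $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_d}$ if $h=(h_1,\ldots,h_d)$. For $d\geqslant1$ and subspaces $K_1,\ldots,K_d\subset M$, define
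$$[f]_{K_1,\ldots,K_d}=\EE_{x\in M}\EE_{h\in K_1\times\cdots\times K_d}\Delta_hf(x).$$
This is symmetric in the subspaces, and
\begin{equation}\label{E:ind}
[f]_{K_1,\ldots,K_d}=\EE_{h\in K_1}[\Delta_hf]_{K_2,\ldots,K_d},\qquad [f]_K=\sum_{\xi\in K^\perp}|\hat f(\xi)|^2.
\end{equation}
Hence it is nonnegative, and it does not increase when a subspace is enlarged. We write $K^{\times d}$ for $d$ copies of $K$, and set $\|f\|_{U^d(K)}=[f]_{K^{\times d}}^{1/2^d}$ and $U^d=U^d(M)$. These seminorms increase with $d$. As $G$ has index $q$, the first identity in \eqref{E:ind} and nonnegativity give
\begin{equation}\label{E:index}
\|f\|_{U^d(G)}\leqslant q^{d/2^d}\|f\|_{U^d}\leqslant q\|f\|_{U^d}\qquad(d\geqslant2).
\end{equation}
For $1$-bounded $f$ we also have $\|f\|_{U^2}^2\leqslant\max_\xi|\hat f(\xi)|$.

We use the Cauchy--Schwarz inequality in the following standard form. Let $g,b_1,\ldots,b_d$ be functions on a product of $d$ finite sets, where $b_l$ is $1$-bounded and independent of the $l$th coordinate. Then
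\begin{equation}\label{E:box}
\Big|\EE_h\,g(h)\prod_{l=1}^db_l(h)\Big|^{2^d}\leqslant\EE_{h^0,h^1}\prod_{\omega\in\{0,1\}^d}\C^{|\omega|}g(h^\omega),
\end{equation}
where $h^\omega=(h_1^{\omega_1},\ldots,h_d^{\omega_d})$.

\begin{lemma}[Concatenation, {\cite[Lemma 2.2]{Kuc23}}]\label{L:concat}
Let $d\geqslant0$. Let $(H,K_1,\ldots,K_d)$ be chosen uniformly from a finite indexed family of tuples of subspaces of $M$, and let $(H',K_1',\ldots,K_d')$ be an independent copy. Then for $1$-bounded $f$,
$$\big(\EE[f]_{H,K_1,\ldots,K_d}\big)^{2^{2d+1}}\leqslant\EE[f]_{H+H',K_1,\ldots,K_d,K_1',\ldots,K_d'}.$$
\end{lemma}

\subsection{Noncommutative rational functions}\label{S:nc}
We need two facts about $\D$, for which see \cite[Chapter 7]{Coh06} and \cite{CR99}. First, each element is represented by a pencil; a direct sum of pencils then represents a finite family. Second, an $s\times s$ matrix over $\FF_q\langle t_1,\ldots,t_m\rangle$ which is not invertible over $\D$ is the product of an $s\times(s-1)$ matrix and an $(s-1)\times s$ matrix over the same ring.

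Two pencils will be used explicitly.
\begin{itemize}
\item[(i)] Index rows and columns by the words of length at most $d$. Let $X$ have entry $t_j$ in each position $(w,wt_j)$ and zeros elsewhere. Then $I-X$ represents all polynomials of degree at most $d$, and $Y=M^m$.
\item[(ii)] For $D=\sum_{j=0}^dD_jt^j\neq0$, take the matrix of the system $\sum_jD_jz_j=1$, $z_j-tz_{j-1}=0$ $(1\leqslant j\leqslant d)$. This pencil has size $d+1$ and represents every $P/D$ with $\deg P\leqslant d$. Here $Y=\{y:\det D(y)\neq0\}$.
\end{itemize}
In both cases $R(y)$ has its usual meaning.

The next lemma combines the shrunk subspaces of \cite{FR04} with a first moment count like that of \cite{EPS21}.

\begin{lemma}\label{L:kernel}
Let $L$ be a pencil of size $s$ which is invertible over $\D$. Then $\EE_y|\ker L(y)|\leqslant q^{s^2}$. If $n\geqslant s^2$, then $L(y)$ is singular with probability at most $2s/(q-1)$.
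\end{lemma}

\begin{proof}
For a subspace $Z\subset\FF_q^s$, put $Z^+=\sum_{j\geqslant0}A_jZ$. Since $L$ maps $Z\otimes\D$ injectively into $Z^+\otimes\D$, we have $\dim Z^+\geqslant\dim Z$.

Each $z\in\FF_q^s\otimes\FF_q^n$ has the form $\sum_az_a\otimes v_a$, where $(z_a)$ is a fixed basis of some subspace $Z$ and the $v_a$ are linearly independent. The vectors $y_jv_a$ are independent and uniform. So $L(y)z$ is uniform on the coset $\sum_aA_0z_a\otimes v_a+Z'\otimes\FF_q^n$, where $Z'=\sum_{j\geqslant1}A_jZ$. This coset contains $0$ only if $Z'=Z^+$. The expected number of kernel vectors belonging to $Z$ is therefore at most $q^{n(\dim Z-\dim Z^+)}\leqslant1$. There are at most $q^{s^2}$ subspaces, which proves the first claim.

For the second claim we induct on $s$. Suppose that $\dim Z^+=\dim Z$ for some proper nonzero $Z$. Changes of basis then make $L$ block triangular, with square diagonal blocks invertible over $\D$, and we apply the claim to the two blocks. If there is no such $Z$, the expected number of nonzero kernel vectors is at most $1+q^{s^2-n}\leqslant2$, whereas a singular matrix has at least $q-1$ of them.
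\end{proof}

Now fix such a pencil $L$, and let $\V\subset\D$ be the span of $1$ and the entries of $L^{-1}$. Its dimension $N$ is at most $2s^2$.

\begin{lemma}\label{L:eval}
For $y\in Y$, evaluation $\alpha\mapsto\alpha(y)$ is a well-defined linear map $\V\to M$. For nonzero $\alpha\in\V$ we have $\EE_y1_Y(y)|\ker\alpha(y)|\leqslant q^{4s^4}$.
\end{lemma}

\begin{proof}
A combination of $1$ and the entries of $L^{-1}$ can be written as $\alpha=\lambda+a\tilde L^{-1}b$. Here $\tilde L$ is the direct sum of $s$ copies of $L$, and $a,b$ are a constant row and column. The pencil
$$L'=\begin{pmatrix}\tilde L&b\\-a&\lambda\end{pmatrix}$$
has size $s^2+1$ and Schur complement $\alpha$. Hence $|\ker L'(y)|=|\ker\alpha(y)|$ for $y\in Y$. If $\alpha=0$ in $\D$, then $L'$ factors through size $s^2$. It follows that $L'(y)$ has nullity at least $n$, and so $\alpha(y)=0$. If $\alpha\neq0$, then $L'$ is invertible over $\D$, and Lemma \ref{L:kernel} applies.
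\end{proof}

Choose a basis $\alpha_1,\ldots,\alpha_N$ of $\V$ consisting of $1$ and some entries of $L^{-1}$. Define linear maps $\partial_j:\V\to\V\otimes\V$ on this basis by $\partial_j1=0$ and
$$\partial_j(L^{-1})_{ab}=-\sum_{a',b'}(A_j)_{a'b'}\,(L^{-1})_{aa'}\otimes(L^{-1})_{b'b}.$$
These are the usual noncommutative derivatives; compare \cite{KV12}. Unlike commutative derivatives, they detect constants in every characteristic.

\begin{lemma}\label{L:deriv}
If $\alpha\in\V\setminus\FF_q$, then $\partial_j\alpha\neq0$ for some $j$.
\end{lemma}

\begin{proof}
Define $\theta_j(\beta\otimes\gamma)=\beta t_j\otimes\gamma-\beta\otimes t_j\gamma$ on $\D\otimes_{\FF_q}\D$. For a basis element $\alpha=(L^{-1})_{ab}$ we have
\begin{align*}
\sum_{a',b'}(L^{-1})_{aa'}L_{a'b'}\otimes(L^{-1})_{b'b}&=1\otimes\alpha,\\
\sum_{a',b'}(L^{-1})_{aa'}\otimes L_{a'b'}(L^{-1})_{b'b}&=\alpha\otimes1.
\end{align*}
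Subtracting gives $\sum_j\theta_j\partial_j\alpha=\alpha\otimes1-1\otimes\alpha$. This also holds for $\alpha=1$, hence on all of $\V$. The right side vanishes only for $\alpha\in\FF_q$.
\end{proof}

\section{Deriving the upper bounds in Theorems \ref{T:rational} and \ref{T:poly}}

Let $A\subset M$ have density $\delta$ and contain no nontrivial progression. If $R_i(y)=R_j(y)$, then $(R_i-R_j)(y)$ has a kernel of size $q^n$. By Lemma \ref{L:eval} and Markov's inequality,
\begin{equation}\label{E:trivial}
\Lambda(1_A,\ldots,1_A)\leqslant k^2q^{4s^4-n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:rational}]
Write $R_i=P_i/D$ with integer polynomials of degree at most $d$. In large characteristic the reductions of $1,R_1,\ldots,R_k$ remain independent, so Theorem \ref{T:one} applies. Lemma \ref{L:kernel} for the pencil (ii) gives $|Y|\geqslant|M|/2$. Thus $\Lambda(1_A,\ldots,1_A)\geqslant\delta^{k+1}/2-q^{-cn}$, and \eqref{E:trivial} gives the bound.
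\end{proof}

\begin{proof}[Proof of Theorem \ref{T:poly}]
Use the pencil (i), and let $g=\EE(1_A|\tr)$. Warning's theorem \cite{War35} says that if polynomials over $\FF_q$ with degrees summing to $e$ have a common zero, then their common zeros have density at least $q^{-e}$. The polynomials $\tr P_i(y)$ all vanish at $y=0$. Keeping only their common zeros, we get
$$\Lambda(g,\ldots,g)\geqslant q^{-kd}\,\EE g^{k+1}\geqslant q^{-kd}\delta^{k+1}.$$
Theorem \ref{T:count} and \eqref{E:trivial} now give $\delta^{k+1}\leqslant q^{C-cn}$, which suffices for large $n$.
\end{proof}

\section{Proof of Theorem \ref{T:count}}

In this section constants depend only on $k$. Put
$$r=\lfloor n/(32ks^4)\rfloor,\qquad T=kr.$$
We may assume that $r$ is large in terms of $k$, and it is enough to obtain the error $q^{-cr}$. Note that
\begin{equation}\label{E:sizes}
TN\leqslant TN^2\leqslant n/8,\qquad 4s^4\leqslant n/8.
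\end{equation}
The proof rests on two estimates. The first does not need linear independence.

\begin{proposition}[Gowers norm control]\label{P:control}
Suppose that $R_i-R_j$ is nonconstant whenever $0\leqslant i<j\leqslant k$. Then for $1$-bounded $f_0,\ldots,f_k$ and every $i$,
$$|\Lambda(f_0,\ldots,f_k)|\ll\|f_i\|_{U^{4^k}(G)}^c+q^{-cr}.$$
\end{proposition}

\begin{proposition}[Exponential sums]\label{P:exp}
Suppose that $1,R_1,\ldots,R_k$ are linearly independent and that $\xi_1,\ldots,\xi_k\in M$ are not all scalar. Then
$$S(\xi_1,\ldots,\xi_k):=\EE_y1_Y(y)\prod_{i=1}^k\chi_{\xi_i}(R_i(y))\ll q^{-r}.$$
\end{proposition}

We first deduce the theorem and then prove the propositions.

\subsection{Proof of Theorem \ref{T:count} assuming Propositions \ref{P:control} and \ref{P:exp}}
For $1\leqslant j\leqslant k$, let $\SSS(j)$ be the following statement.
\begin{quote}
There is $c_j>0$ such that, for every ordering of $R_1,\ldots,R_k$, we have $|\Lambda(f_0,\ldots,f_k)|\leqslant q^{-c_jr}$ whenever the $f_i$ are $1$-bounded, $f_{j+1},\ldots,f_k$ are characters, and at least one of $f_1,\ldots,f_k$ is balanced.
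\end{quote}
The theorem follows from $\SSS(k)$. Indeed, $(f_i-\EE(f_i|\tr))/2$ is $1$-bounded and balanced, so we can replace $f_1,\ldots,f_k$ one at a time by $\EE(f_i|\tr)$. After that, replacing $f_0$ by $\EE(f_0|\tr)$ changes nothing.

If $f_i=\chi_{\xi_i}$ for $i\geqslant2$, then
$$\Lambda(f_0,\ldots,f_k)=\sum_{\xi_1}\hat f_0(-\xi_1-\cdots-\xi_k)\hat f_1(\xi_1)S(\xi_1,\ldots,\xi_k).$$
Under the hypotheses of $\SSS(1)$, every nonzero term has a nonscalar $\xi_i$. So $\SSS(1)$ follows from Proposition \ref{P:exp} and Parseval's identity.

Now let $j\geqslant2$ and assume $\SSS(j-1)$. Given functions as in $\SSS(j)$, define the dual function $F=\EE_yg_y$, where
$$g_y(x)=1_Y(y)\prod_{i\neq j}f_i(x+R_i(y)-R_j(y)).$$
Thus $\EE_xF(x)f(x)$ is the value of $\Lambda$ with $f$ in position $j$.

\begin{lemma}[Degree lowering]\label{L:lower}
Let $1\leqslant d\leqslant4^k$. If $\|F\|_{U^{d+2}}\geqslant\eta\geqslant q^{-cr}$, with $c$ small enough, then $\|F\|_{U^{d+1}}\geqslant(\eta/q)^C$.
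\end{lemma}

\begin{proof}
Put $\eta_1=\eta^{2^{d+2}}/2$. We have $\EE_{h\in M^d}\|\Delta_hF\|_{U^2}^4\geqslant2\eta_1$. Hence there are a set $E\subset M^d$ of density at least $\eta_1$ and a map $\xi:M^d\to M$ with
\begin{equation}\label{E:freq}
|\EE_x\Delta_hF(x)\chi_{\xi(h)}(x)|\geqslant\eta_1\qquad(h\in E).
\end{equation}
For a suitable $1$-bounded function $\theta$ supported on $E$, this gives
$$\eta_1^2\leqslant\EE_{x,h}\theta(h)\chi_{\xi(h)}(x)\Delta_hF(x).$$
In $\Delta_hF(x)$, expand only the factor at $x+h_1+\cdots+h_d$, using $F=\EE_yg_y$. Every other factor of $\Delta_hF(x)$ is independent of some $h_l$. Apply \eqref{E:box} for fixed $x,y$, and then H\"older's inequality. We obtain
$$\eta_1^{2^{d+1}}\leqslant\EE_{h^0,h^1}1_E(h^1)\,\big|\Lambda(f_0',\ldots,f'_{j-1},\chi_\zeta,f'_{j+1},\ldots,f'_k)\big|,$$
where
$$f_i'(x)=\prod_\omega\C^{|\omega|+d}f_i\Big(x+\sum_lh_l^{\omega_l}\Big),\qquad\zeta=\sum_\omega(-1)^{|\omega|}\xi(h^\omega).$$
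For $i>j$ the function $f_i'$ is constant, because $f_i$ is a character and $d\geqslant1$. By $\SSS(j-1)$, the terms with nonscalar $\zeta$ contribute at most $q^{-c_{j-1}r}$. So for a proportion at least $\eta_2=\eta_1^{2^{d+1}}/2$ of pairs $(h^0,h^1)$, we have $h^1\in E$ and $\zeta$ is scalar.

By the pigeonhole principle we can fix $h^0$ and the value of $\zeta$, keeping a set $E'\subset E$ of values of $h^1$ of density at least $\eta_2/q$. Solving for $\xi(h^1)$ shows that $\xi=\xi_1+\cdots+\xi_d$ on $E'$, where $\xi_l:M^d\to M$ is independent of the $l$th coordinate. By \eqref{E:freq} and positivity,
\begin{align*}
\eta_1^2\eta_2/q&\leqslant\EE_h\Big|\EE_x\Delta_hF(x)\prod_l\chi_{\xi_l(h)}(x)\Big|^2\\
&=\EE_{x,z}\EE_h\Delta_h\Delta_zF(x)\prod_l\chi_{\xi_l(h)}(-z).
\end{align*}
Another application of \eqref{E:box} bounds this by $\EE_z\|\Delta_zF\|_{U^d}\leqslant\|F\|_{U^{d+1}}^2$.
\end{proof}

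We now prove $\SSS(j)$. Exchanging the indices $1$ and $j$ if necessary, we may assume that $f_i$ is balanced for some $i\notin\{0,j\}$. Suppose that $\delta=|\Lambda(f_0,\ldots,f_k)|>q^{-c_jr}$, with $c_j$ small. Then
$$\delta^2\leqslant\EE|F|^2=\Lambda(f_0,\ldots,f_{j-1},\overline F,f_{j+1},\ldots,f_k).$$
Proposition \ref{P:control} and \eqref{E:index} give $\|F\|_{U^{4^k}}\geqslant(\delta/q)^C$. Iterating Lemma \ref{L:lower} gives $\|F\|_{U^2}\geqslant(\delta/q)^C$, and hence $|\hat F(\xi)|\geqslant(\delta/q)^C$ for some $\xi$. But $\hat F(\xi)$ is the value of $\Lambda$ with $\chi_{-\xi}$ in position $j$, and the balanced function $f_i$ is still present. So $\SSS(j-1)$ gives $|\hat F(\xi)|\leqslant q^{-c_{j-1}r}$. This is a contradiction when $c_j$ is small and $r$ is large. \qed

\subsection{Perturbations of square zero}
For $1\leqslant j\leqslant k$, a \emph{$j$-frame} consists of linearly independent vectors $v_{l,a}$ and linearly independent covectors $w_{l,a}$, indexed by $1\leqslant l\leqslant jr$ and $1\leqslant a\leqslant N$, such that each of the covectors annihilates each of the vectors. Its $b$th \emph{block} is the part with $l\in I_b=\{(b-1)r+1,\ldots,br\}$.

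Given a frame, there is a basis of $\FF_q^n$ which begins with its vectors and whose dual basis ends with its covectors. Hence $\mathrm{GL}_n(\FF_q)$ acts transitively on $j$-frames. In particular, the first $j$ blocks of a uniform $k$-frame form a uniform $j$-frame.

Choose $y\in M^m$ uniformly. If $y\in Y$, choose vectors $u_1,\ldots,u_T$ independently and uniformly. Then choose covectors $\varphi_1,\ldots,\varphi_T$ independently and uniformly from the annihilator of
$$W(y,u)=\Span\{\alpha(y)\beta(y)u_l:\alpha,\beta\in\V,\ l\leqslant T\}.$$
Put $v_{l,a}=\alpha_a(y)u_l$ and $w_{l,a}=\varphi_l\alpha_a(y)$. By construction, these covectors annihilate these vectors. Let $\nu$ be the law of $(y,u,\varphi)$ restricted, without renormalization, to the event that $y\in Y$ and $(v,w)$ is a $k$-frame.

For $\gamma=\sum\gamma_{aa'}\alpha_a\otimes\alpha_{a'}\in\V\otimes\V$ and $h\in M$, write
$$\gamma(y;h)=\sum_{a,a'}\gamma_{aa'}\alpha_a(y)h\alpha_{a'}(y).$$

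\begin{lemma}[Linearization]\label{L:lin}
The measure $\nu$ has the following properties.
\begin{itemize}
\item[(a)] For $1$-bounded $g$, we have $|\EE_y1_Y(y)g(y)-\int g(y)\,d\nu|\leqslant q^{-r}$.
\item[(b)] The image of $\nu$ on $k$-frames is a multiple, at most $1$, of the uniform probability measure.
\item[(c)] Fix $u,\varphi$, and let $h_1,\ldots,h_m\in\Span\{u_l\varphi_{l'}:l,l'\leqslant T\}$. The map $y\mapsto y+h$ preserves the restriction of $\nu$ to triples with these $u,\varphi$. On the support of this restriction,
\begin{equation}\label{E:lin}
\alpha(y+h)=\alpha(y)+\sum_{j=1}^m(\partial_j\alpha)(y;h_j)\qquad(\alpha\in\V).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
A linear dependence among the $v_{l,a}$ has the form $\sum_l\beta_l(y)u_l=0$, with $\beta_l\in\V$ not all zero. Fix such $\beta_l$, and condition on all the $u_l$ except one with $\beta_l\neq0$. Lemma \ref{L:eval} shows that the probability of $y\in Y$ together with this dependence is at most $q^{4s^4-n}$. There are at most $q^{TN}$ choices of the $\beta_l$.

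The same argument applies to the covectors with an extra factor $q^{TN^2}$, since $\dim W(y,u)\leqslant TN^2$ and the left and right kernels of a square matrix have equal size. By \eqref{E:sizes}, the total probability is at most $2q^{-5n/8}$, which proves (a).

The measure $\nu$ is invariant under $(y,u,\varphi)\mapsto(gyg^{-1},gu,\varphi g^{-1})$ for $g\in\mathrm{GL}_n(\FF_q)$. So (b) follows from transitivity.

For (c), let $(y,u,\varphi)$ lie in the support of $\nu$. Since $1\in\V$, for all $\alpha,\beta\in\V$ we have
\begin{equation}\label{E:zero}
h_j\alpha(y)h_{j'}=0,\qquad h_j\alpha(y)\beta(y)u_l=0,\qquad\varphi_l\alpha(y)h_j=0.
\end{equation}
Put $X=\sum_{j\geqslant1}A_j\otimes h_j$. The first identity gives $XL(y)^{-1}X=0$. So $L(y+h)=L(y)+X$ has inverse $L(y)^{-1}-L(y)^{-1}XL(y)^{-1}$. Thus $y+h\in Y$ and \eqref{E:lin} holds. Combining \eqref{E:lin} with the other two identities in \eqref{E:zero}, we find
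$$\alpha(y+h)\beta(y+h)u_l=\alpha(y)\beta(y)u_l,\qquad\varphi_l\alpha(y+h)=\varphi_l\alpha(y).$$
Hence $W(y,u)$ and the frame are unchanged, and the two triples have the same mass.
\end{proof}

\subsection{Box norms along random frames}
For a frame $(v,w)$ and $\gamma\in\V\otimes\V$, define
$$K_b(\gamma)=\Span\Big\{\sum_{a,a'}\gamma_{aa'}v_{l,a}w_{l',a'}:l,l'\in I_b\Big\}\subset M.$$
If the frame comes from $(y,u,\varphi)$, this is the image of
$$Z_b=\Span\{u_l\varphi_{l'}:l,l'\in I_b\}$$
under $h\mapsto\gamma(y;h)$. Different blocks are not independent, because they annihilate one another. The next lemma shows that a block is still well spread when the earlier ones are given.

\begin{lemma}\label{L:bias}
Condition on the first $j-1$ blocks of a uniform $j$-frame. Let $U$ be the span of their vectors and $B\supset U$ the common kernel of their covectors; for $j=1$, take $U=0$ and $B=\FF_q^n$. Let $\xi_{aa'}\in M$ for $1\leqslant a,a'\leqslant N$. Suppose that for some pair $(a,a')$ there is no $\lambda\in\FF_q$ with $(\xi_{aa'}-\lambda)B\subset U$. Then the probability that
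\begin{equation}\label{E:event}
\sum_{a,a'}w_{l',a'}\,\xi_{aa'}\,v_{l,a}=0\qquad\text{for all }l,l'\in I_j
\end{equation}
is at most $8q^{-r}$.
\end{lemma}

\begin{proof}
Choose the vectors of the last block independently and uniformly from $B$. Let $U^*$ be their span together with $U$. Choose the covectors independently and uniformly from the annihilator of $U^*$. By \eqref{E:sizes}, this produces a frame with probability at least $1/2$, and all completions of the given blocks are equally likely. So it suffices to prove the bound $4q^{-r}$ in this model.

Fix $a'$ as in the hypothesis and put $z_l=\sum_a\xi_{aa'}v_{l,a}$. Suppose that $z_l\notin U^*$ for some $l$. For this $l$, as $l'$ varies, the left sides of \eqref{E:event} are $r$ independent uniform elements of $\FF_q$. They all vanish with probability $q^{-r}$. It remains to show that all the $z_l$ lie in $U^*$ with probability at most $3q^{-r}$.

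Let $U_l=U+\Span_a\{v_{l,a}\}$. We have $z_l\in U_l$ exactly when $(v_{l,a})_a$ belongs to one of the subspaces
$$S_\lambda=\Big\{(v_a)\in B^N:\sum_a(\xi_{aa'}-\lambda_a)v_a\in U\Big\},\qquad\lambda\in\FF_q^N.$$
Each $S_\lambda$ is proper by hypothesis. If $\lambda\neq\lambda'$, then $\sum_a(\lambda_a-\lambda'_a)v_a\in U$ on $S_\lambda\cap S_{\lambda'}$. This intersection therefore has codimension at least $\dim B-\dim U\geqslant3n/4$, and at most one $S_\lambda$ has codimension below $3n/8$. The events $z_l\in U_l$ are independent, so they all occur with probability at most
$$(q^{-1}+q^{N-3n/8})^r\leqslant2q^{-r}.$$

If instead $z_l\in U^*\setminus U_l$, then a nontrivial combination of the other $(r-1)N$ vectors of the block lies in $z_l+U_l$. Each such combination is uniform in $B$ and independent of $(v_{l,a})_a$. This event therefore has probability at most $q^{TN}/|B|\leqslant q^{-3n/4}$. Since $rq^{-3n/4}\leqslant q^{-r}$, the lemma follows.
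\end{proof}

\begin{lemma}\label{L:frames}
Let $1\leqslant j\leqslant k$, and let $\gamma_1,\ldots,\gamma_j\in\V\otimes\V$ be nonzero. Put $K_b=K_b(\gamma_b)$ for a uniform $j$-frame, and $\sigma_j=(4^j-1)/3$. Then for $1$-bounded $f$,
$$\EE[f]_{K_1,\ldots,K_j}\ll\big([f]_{G^{\times\sigma_j}}+q^{-r}\big)^c.$$
\end{lemma}

\begin{proof}
Let $U,B$ be as in Lemma \ref{L:bias}, write $\mathbf K=(K_1,\ldots,K_{j-1})$, and put
$$H=\{h\in G:hU=0,\ \operatorname{im}h\subset B\}.$$
This is the trace zero part of the span of the matrices $vw$ with $v\in B$ and $wU=0$. Therefore
\begin{equation}\label{E:Hperp}
H^\perp=\{\xi:(\xi-\lambda)B\subset U\text{ for some }\lambda\in\FF_q\}.
\end{equation}
Apply Lemma \ref{L:bias} with $\xi_{aa'}=(\gamma_j)_{aa'}\xi$. It shows that, given the first $j-1$ blocks, each $\xi\notin H^\perp$ lies in $K_j^\perp$ with probability at most $8q^{-r}$. By \eqref{E:ind} and Parseval's identity,
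$$\EE[f]_{\mathbf K,K_j}\leqslant\EE[f]_{\mathbf K,H}+8q^{-r}.$$
Two applications of Lemma \ref{L:concat} give
$$\big(\EE[f]_{\mathbf K,H}\big)^C\leqslant\EE[f]_{H^1+H^2+H^3+H^4,\mathbf K^1,\ldots,\mathbf K^4},$$
where superscripts refer to four independent frames.

We claim that $H^1+\cdots+H^4=G$ with probability $1-O(q^{-n/2})$. Two independent random subspaces of dimension at most $n/4$, with $\mathrm{GL}_n$-invariant laws, meet nontrivially with probability $O(q^{-n/2})$. Applying this to vectors and to covectors, we may assume that
$$U^1\cap U^2=U^3\cap U^4=0,\qquad(B^1\cap B^2)+(B^3\cap B^4)=\FF_q^n.$$
Suppose that $\xi$ annihilates every $H^i$. By \eqref{E:Hperp}, we have $(\xi-\lambda_i)B^i\subset U^i$ for some scalars $\lambda_i$. Each $\xi-\lambda_i$ has rank at most $n/4$, so the $\lambda_i$ have a common value $\lambda$. Then $\xi-\lambda$ vanishes on $B^1\cap B^2$ and on $B^3\cap B^4$. Thus $\xi$ is scalar, and the claim follows.

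We have shown that
$$\EE[f]_{K_1,\ldots,K_j}\ll\big(\EE[f]_{G,\mathbf K^1,\ldots,\mathbf K^4}+q^{-r}\big)^c.$$
For $j=1$ this is the assertion. For $j>1$, condition on $\mathbf K^2,\mathbf K^3,\mathbf K^4$. Use \eqref{E:ind} to express the right side through the quantities $\EE[\Delta_hf]_{\mathbf K^1}$, where $h$ runs over the directions other than $\mathbf K^1$. By the case $j-1$ and Jensen's inequality, we can replace $\mathbf K^1$ by $G^{\times\sigma_{j-1}}$ at the cost of decreasing $c$. Repeat this for the other three tuples. Since $\sigma_j=1+4\sigma_{j-1}$, the lemma follows by induction.
\end{proof}

\subsection{Proofs of Propositions \ref{P:control} and \ref{P:exp}}

\begin{proof}[Proof of Proposition \ref{P:control}]
List the indices in $\{0,\ldots,k\}\setminus\{i\}$ as $j_1,\ldots,j_k$. By Lemma \ref{L:deriv}, for each $b$ there is $\mu_b$ with
$$\gamma_b=\partial_{\mu_b}(R_i-R_{j_b})\neq0.$$
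By Lemma \ref{L:lin}(a), we may integrate $y$ against $\nu$ at the cost of $q^{-r}$. By part (c), we may then add a uniform element $h_b\in Z_b$ to $y_{\mu_b}$, for each $b$. Up to the error $q^{-r}$, the quantity $\Lambda(f_0,\ldots,f_k)$ therefore equals
$$\int\EE_x\EE_{h_1,\ldots,h_k}\prod_{j=0}^kf_j\Big(x+R_j(y)+\sum_b(\partial_{\mu_b}R_j)(y;h_b)\Big)\,d\nu.$$
Replace $x$ by $x-\sum_b(\partial_{\mu_b}R_{j_b})(y;h_b)$. The factor with index $j_b$ becomes independent of $h_b$, and the factor with index $i$ becomes $f_i(x+R_i(y)+\sum_b\gamma_b(y;h_b))$.

By \eqref{E:box}, the integrand is at most $[f_i]_{K_1(\gamma_1),\ldots,K_k(\gamma_k)}^{1/2^k}$ in absolute value. This bound depends only on the frame. The proposition follows from Lemma \ref{L:lin}(b), H\"older's inequality, Lemma \ref{L:frames} and the monotonicity of Gowers norms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:exp}]
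Choose a linear functional $\ell$ on $M$ which vanishes on the scalars but not on all the $\xi_i$. Then $\sum_i\ell(\xi_i)R_i$ is nonconstant, so one of its derivatives $\partial_\mu$ is nonzero by Lemma \ref{L:deriv}. Put
$$\xi_{aa'}=\sum_i(\partial_\mu R_i)_{aa'}\,\xi_i.$$
Applying $\ell$ shows that these matrices are not all scalar.

Use Lemma \ref{L:lin} to pass to $\nu$ and to add a uniform $h\in Z_1$ to $y_\mu$. The phase in $S(\xi_1,\ldots,\xi_k)$ is affine in $h$. Its linear part takes the value $\sum_{a,a'}w_{l',a'}\xi_{aa'}v_{l,a}$ at $h=u_l\varphi_{l'}$. The average over $h$ therefore vanishes unless \eqref{E:event} holds with $j=1$. By Lemma \ref{L:bias}, we get $|S(\xi_1,\ldots,\xi_k)|\leqslant9q^{-r}$.
\end{proof}

\section{Counting theorem for rational functions of one variable}

To deduce Theorem \ref{T:one} we need the traces $\tr R_i(y)$ to be jointly equidistributed. Much stronger estimates for traces of powers are due to Gorodetsky and Rodgers \cite{GR21}. The following bound is enough here, and a perturbation of rank one proves it.

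\begin{lemma}\label{L:trace}
Let $R=P/D$ with $\deg P,\deg D\leqslant d$, and let $Y=\{y:\det D(y)\neq0\}$. If $R$ has a pole of order prime to $q$, then
$$|\EE_y1_Y(y)\psi(\tr R(y))|\leqslant q^{5d+2-n}.$$
\end{lemma}

\begin{proof}
Let $D_*$ be the least common multiple of the reduced denominator of $R$ and the radical of $D$. Put $e=\max(1,\deg P-\deg D)$ and
$$\W=\{Q/D_*:Q\in\FF_q[t],\ \deg Q\leqslant\deg D_*+e-2\}.$$
Then $\kappa=\dim\W\leqslant2d$. Looking at the pole of order prime to $q$ shows that the ordinary derivative $R'$ does not belong to $\W$.

For a vector $u$ and a covector $\varphi$, let $Y_{u,\varphi}$ be the set of $y\in Y$ such that $\varphi\alpha(y)u=0$ for all $\alpha\in\W$. We claim that if $y\in Y_{u,\varphi}$ and $\tau\in\FF_q$, then $y'=y+\tau u\varphi$ lies in $Y_{u,\varphi}$, and
\begin{equation}\label{E:tr}
\tr R(y')=\tr R(y)+\tau\,\varphi R'(y)u.
\end{equation}

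Put $g(t)=\varphi(t-y)^{-1}u$, and let $\Sigma$ consist of $\infty$ and the roots of $D$. Over $\overline{\FF}_q$, the space $\W$ is spanned by $(t-a)^{-j}$ for $1\leqslant j\leqslant\ord_aD_*$ and by $t^j$ for $0\leqslant j\leqslant e-2$. So for $y\in Y$, membership of $Y_{u,\varphi}$ means that $g$ vanishes to order at least $\ord_aD_*$ at each root $a$ of $D$, and to order at least $e$ at $\infty$. The identities
$$\det(t-y')=(1-\tau g)\det(t-y),\qquad\varphi(t-y')^{-1}u=\frac{g}{1-\tau g}$$
now show that $y'\in Y_{u,\varphi}$.

The residues of $R\,d\log(1-\tau g)$ outside $\Sigma$ add up to $\tr R(y')-\tr R(y)$. At each point of $\Sigma$, the function $g$ vanishes and $Rg$ is regular. So this form has the same residue there as $-\tau R\,dg$, and hence as $\tau g\,dR$. Applying the residue theorem twice, we get
$$\tr R(y')-\tr R(y)=\tau\sum_{a\notin\Sigma}\Res_a\big(gR'\,dt\big)=\tau\,\varphi R'(y)u.$$
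The last step is Cauchy's formula for a rational function of a matrix. This proves the claim.

Let $\rho(y)=1_Y(y)\psi(\tr R(y))$. By the claim, $Y_{u,\varphi}$ is a union of cosets of $\FF_qu\varphi$. On each coset $\tr R$ is affine, with constant slope $\varphi R'(y)u$. Hence
$$\EE_{y,u,\varphi}\,\rho(y)1_{Y_{u,\varphi}}(y)1_{\varphi R'(y)u\neq0}=0.$$
Suppose that $y\in Y$ and that $u,yu,\ldots,y^{3d}u$ are linearly independent. Every element of $\W+\FF_qR'$ has the form $Q/D^2$ with $\deg Q\leqslant3d$, so $\alpha\mapsto\alpha(y)u$ is injective on this space. The product of the two indicators then has mean $q^{-\kappa}(1-1/q)$ over $\varphi$.

Exposing $u,yu,\ldots,y^{3d}u$ one at a time shows that they are dependent with probability at most $q^{3d+1-n}$. Therefore $|\EE\rho|\leqslant2q^{\kappa+3d+1-n}\leqslant q^{5d+2-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:one}]
The hypothesis implies that $1,R_1,\ldots,R_k$ are linearly independent. Apply Theorem \ref{T:count} with the pencil (ii) of Section \ref{S:nc}. By Fourier expansion, the main term is
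$$\sum_{\lambda_1,\ldots,\lambda_k\in\FF_q}\hat f_0\Big(-\sum_i\lambda_iI\Big)\prod_{i=1}^k\hat f_i(\lambda_iI)\;\EE_y1_Y(y)\psi\Big(\tr\sum_i\lambda_iR_i(y)\Big).$$
The term $\lambda=0$ equals $\frac{|Y|}{|M|}\prod_{i=0}^k\EE f_i$. By Lemma \ref{L:trace}, the other terms contribute at most $q^{k+5d+2-n}$.
\end{proof}

\section{Further discussion}

The proof needs room for a frame, so it gives nothing for very small $n$. In particular, it does not count long rational function progressions in $\FF_p$. Already for $n=2$, functions of the trace lead to the commutative progression $x+R_i(\lambda_1)+R_i(\lambda_2)$, where $\lambda_1,\lambda_2$ are the eigenvalues of $y$. Small matrices thus seem to require progress over fields.

Theorem \ref{T:count} is normalized by $|M|^m$ rather than by $|Y|$. This makes little difference for polynomials, where $Y=M^m$, or for $q\geqslant4s+1$, where $|Y|\geqslant|M|^m/2$ by Lemma \ref{L:kernel}. For general rational functions over smaller fields, we have not proved a lower bound for $|Y|$.

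Finally, the example showing that the error cannot be smaller than $q^{1-n}$ concerns only the counting theorem. We do not know whether the bounds of Theorems \ref{T:rational} and \ref{T:poly} can be improved to $q^{(1-c)n^2}$.

\end{document}
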